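\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{nnthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\thk}{\operatorname{th}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dalt}{\operatorname{dalt}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak s}

\title{The twisting of a braid and the thickness of its link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the link Floer homology of the closure of an $n$-braid with fractional Dehn twist coefficient $\omega$ has thickness at least $(n-2)(\lceil|\omega|\rceil-2)$. For knots, the same bound follows for the Turaev genus and the dealternating number. We deduce it from an inequality that is sharp for every number of strands and every number of full twists.
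\end{abstract}

\maketitle

\section{Introduction}

In \cite{OSalt}, Ozsv\'ath and Szab\'o showed that the knot Floer homology of an alternating knot lies on a single diagonal. The distance between the extreme diagonals, called the thickness, therefore measures how far a knot is from being alternating. Lowrance \cite{Low08} proved that it is a lower bound for the Turaev genus, which is in turn a lower bound for the dealternating number \cite{AK}.

The standard way to produce thick knots is to add full twists to a braid. The amount of twisting in an arbitrary braid $b$ is measured by its fractional Dehn twist coefficient $\omega(b)$ \cite{Mal}. How thick must the closure of an $n$-braid be, in terms of $n$ and $\omega$ alone? The asymptotics of a fixed twist family do not answer this question, since their error terms depend on the link being twisted.

Several cases and related bounds are known. For $n=3$, Lowrance \cite{Low11} used Murasugi's normal form to compute the Khovanov width and to determine the Turaev genus to within one. Widths have also been studied for torus knots \cite{JLPZ} and for particular positive braids \cite{BFLZ}. For general braids, Hedden and Mark \cite{HM} bounded $|\omega|$ using the rank of Khovanov homology when $n$ is odd, and Plamenevskaya \cite{Pla} showed that one distinguished class in knot Floer homology is non-zero when $\omega>1$. Feller and Hubbard's formula for $\omega$ in terms of the Upsilon invariant \cite{FH} gives a lower bound of the form $|\omega|-O(n)$ for the dealternating number.

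In this paper we determine the optimal rate for all $n$.

\begin{nnthm}
The closure of an $n$-braid $b$, $n\geq 3$, has link Floer homology of thickness at least
\[
(n-2)\bigl(\lceil|\omega(b)|\rceil-2\bigr).
\]
The coefficient $n-2$ is optimal for every $n$, and the statement becomes false if $\lceil|\omega(b)|\rceil-2$ is replaced by $\lceil|\omega(b)|\rceil-1$.
\end{nnthm}

\noindent Theorems \ref{main} and \ref{sharp} give a finer version, in which twisting is measured by an integer and the minimal thickness is found exactly.

The proof compares the closed braid with its limit under infinite twisting, which is a link in $S^1\times S^2$. The cobordism map to this limit factors through the addition of a full twist in two ways. In an extremal $\Spinc$ structure, the two factorizations shift the diagonal grading by amounts that differ by at least $n-2$. Once the map is non-zero, each further twist thus adds $n-2$ to our lower bound. The main work is to show that the map becomes non-zero at a point controlled by the action of the braid on arcs.

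Some ingredients have close precedents. Surgery on the binding of an open book was used to study twist coefficients in \cite{HM}, and the filtration by a braid axis appears in \cite{BVV}. The bigons in Proposition \ref{kill} adapt an argument of Honda, Kazez and Mati\'c \cite{HKM}. The two lowest filtration levels were related to veering, for fibered knots, in \cite{BV,BNS}. Cobordism maps for full twists are studied in \cite{AGL}.

Section \ref{background} fixes conventions and states the results precisely. Section \ref{surgery} collects the properties of surgery maps that we need and derives the growth of the thickness from them. Section \ref{extremal} contains two computations in a Heegaard diagram and the proof of the lower bound. Sharpness is proved in Section \ref{examples}.

\section{Background and summary of results}\label{background}

\subsection{Braids and rays}

Throughout, $n\geq 3$. Let $D\subset\C$ be the closed unit disk with real marked points $p_1<\dots<p_n$ in its interior. We identify $B_n$ with the mapping class group of the marked disk, so that $\sigma_i$ is a right-handed half twist and $\Delta^2$ is the right-handed twist along the boundary. The closure of $b\in B_n$ is denoted by $\hat b$.

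A \emph{ray} is an embedded arc from a point of $\partial D$ to a marked point, whose interior avoids $\partial D$ and the marked points. If two non-isotopic rays with the same initial point are in minimal position, then one of them starts to the right of the other. This totally orders the isotopy classes of such rays. The group $B_n$ acts transitively on them and preserves the order. A conjugate of $\sigma_i$ moves no ray to the left, and $\Delta^2$ moves every ray to the right.

The fractional Dehn twist coefficient $\omega$ is the translation number of this action. It is a homogeneous quasimorphism with $\omega(\sigma_i)=0$ and $\omega(b\Delta^2)=\omega(b)+1$. If $b$ moves some ray to the right then $\omega(b)\geq0$, and if $\omega(b)>0$ then $b$ moves every ray to the right. See \cite{Mal,IK} for these facts.

\begin{defn}
A braid $b$ is \emph{$k$-twisted} if $b\Delta^{-2k}$ moves at least one ray strictly to the right.
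\end{defn}

Thus $\omega(b)>k$ implies that $b$ is $k$-twisted, which implies $\omega(b)\geq k$.

\subsection{Thickness and Turaev genus}

We work over $\F=\Z/2$. A Heegaard diagram for an oriented link $L$, with basepoint sets $\mathbf w$ and $\mathbf z$, defines a group $\widetilde{HFL}(L)$ by counting disks that avoid all basepoints \cite{OSlink}. For links in $S^3$, the sets $\mathbf w$ and $\mathbf z$ each define a Maslov grading, and we put
\[
\delta=\tfrac12(\gr_{\mathbf w}+\gr_{\mathbf z}).
\]
The group $\widetilde{HFL}(L)$ is the tensor product of $\widehat{HFL}(L)$ with a vector space supported in one $\delta$-grading. The \emph{thickness} $\thk(L)$ is the difference between the largest and smallest $\delta$-gradings in which it is non-zero. It is unchanged by taking the mirror image or reversing the orientation of the whole link.

Suppose a knot diagram has $c$ crossings, and its all-$A$ and all-$B$ resolutions have $s_A$ and $s_B$ circles. Its Turaev genus is $\frac12(2+c-s_A-s_B)$, and $g_T(K)$ is the minimum over all diagrams of $K$. The dealternating number $\dalt(K)$ is the least number of crossing changes that make some diagram of $K$ alternating. By \cite{Low08,AK},
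\begin{equation}\label{chain}
\thk(K)\leq g_T(K)\leq\dalt(K).
\end{equation}

\subsection{Summary of results}

\begin{thm}\label{main}
If $k\geq1$ and $b\in B_n$ is $k$-twisted, then $\thk(\hat b)\geq(n-2)(k-1)$.
\end{thm}

\begin{thm}\label{sharp}
For all $n\geq3$ and $k\geq1$ there is a $k$-twisted positive $n$-braid whose closure is a knot $K$ with
\[
\thk(K)=g_T(K)=(n-2)(k-1).
\]
\end{thm}

These are proved in Sections \ref{extremal} and \ref{examples}.

\begin{cor}\label{fdtc}
Every $b\in B_n$ satisfies $\thk(\hat b)\geq(n-2)(\lceil|\omega(b)|\rceil-2)$. If $\hat b$ is a knot, the same bound holds for $g_T(\hat b)$ and $\dalt(\hat b)$.
\end{cor}

\begin{proof}
There is nothing to prove if $|\omega(b)|\leq2$. Replacing $b$ by $b^{-1}$ if necessary, assume $\omega(b)>2$. Apply Theorem \ref{main} with $k=\lceil\omega(b)\rceil-1$, and then \eqref{chain}.
\end{proof}

In particular, every braid representing $L$ on more than $\thk(L)+2$ strands has $|\omega|\leq2$. Quasi-alternating links have thickness zero \cite{MO}, so for them this applies to all braid representatives on at least three strands. We do not determine the exact minimal thickness for each prescribed rational value of $\omega$.

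\section{Surgery along the axis}\label{surgery}

\subsection{The twist family and its limit}

Fix $b\in B_n$. Let $L=\hat b$, with one pair of basepoints $w_i,z_i$ on each strand, $1\leq i\leq n$. Let $C$ be the braid axis, with basepoints $w_0,z_0$, and let $P$ be a page of the open book with binding $C$. Let $C'$ be a boundary-parallel curve in the interior of a different page, enclosing all the strands.

For $k\in\Z$, let $(Y_k,L_k)$ be obtained from $(S^3,L)$ by $(-1/k)$-surgery on $C'$. Then $Y_k\cong S^3$, and $L_k$ is the closure of $b\Delta^{2k}$ with axis $C$. Let $(Y_\infty,L_\infty)$ be the result of $0$-surgery, so that $Y_\infty\cong S^1\times S^2$. In $Y_\infty$ the knot $C$ bounds a disk $P_0$ disjoint from $L_\infty$. The union of $P$ and $P_0$ represents a generator $S$ of $H_2(Y_\infty)$ which meets $L_\infty$ algebraically $\pm n$ times.

For $s\in\Z\cup\{\infty\}$, take an admissible Heegaard diagram for $(Y_s,L_s\cup C)$. Form the free $\F[V]$-module on its generators, with differential
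\[
\partial\mathbf a=\sum_{\mathbf b}\sum_{\phi}\#\widehat{\mathcal M}(\phi)\,V^{n_{z_0}(\phi)}\,\mathbf b .
\]
The inner sum is over the classes $\phi\in\pi_2(\mathbf a,\mathbf b)$ of index one that avoid every basepoint except $z_0$. Call its homology $H_s$. We also put $\widetilde H_s=\widetilde{HFL}(Y_s,L_s)$, which does not involve the axis.

Each generator determines a $\Spinc$ structure $\s_{\mathbf w}$ using $w_0,w_1,\dots,w_n$, and a $\Spinc$ structure $\s_{\mathbf z}$ using $w_0,z_1,\dots,z_n$. Up to a fixed sign, their difference is the Poincar\'e dual of $L_s$. On $Y_\infty$ both are therefore determined by the integer
\[
\lambda=\tfrac12\bigl\langle c_1(\s_{\mathbf w})+c_1(\s_{\mathbf z}),S\bigr\rangle\equiv n\pmod 2 .
\]
Write $H_\infty^\lambda$ and $\widetilde H_\infty^\lambda$ for the corresponding summands.

If we erase $z_1,\dots,z_n$, we obtain a diagram for the null-homologous knot $C$ with additional free basepoints. Let $A^{\mathbf w}$ be its Alexander grading with respect to the Seifert surface $P$ \cite{OSknot,Zgr}. Define $A^{\mathbf z}$ in the same way by erasing $w_1,\dots,w_n$. Both gradings drop by $n_{z_0}-n_{w_0}$ along a domain. Hence $H_s$ is graded by
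\[
\deg=\tfrac12\bigl(A^{\mathbf w}+A^{\mathbf z}+n\bigr),\qquad\deg V=1 .
\]

\begin{lem}\label{limit}
For one orientation of $S$, each $H_\infty^\lambda$ is a free $\F[V]$-module generated in degree $(n+\lambda)/2$.
\end{lem}

\begin{proof}
Since $P_0$ is disjoint from $L_\infty$, we may shrink $C$ along $P_0$ and use a diagram in which $w_0$ and $z_0$ lie in the same region. The differential then does not involve $V$, so the homology is free. The Alexander gradings with respect to $P_0$ vanish on all generators. Replacing $P_0$ by $P$ changes them by $\frac12\langle c_1(\s_{\mathbf w}),S\rangle$ and $\frac12\langle c_1(\s_{\mathbf z}),S\rangle$, for the appropriate orientation of $S$. Thus $A^{\mathbf w}+A^{\mathbf z}=\lambda$.
\end{proof}

We fix this orientation of $S$.

\subsection{Standard results}

There are $2$-handle cobordisms
\[
W(k,k+1),\qquad W(k,\infty),\qquad W(\infty,k),
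\]
where $W(s,s')$ goes from $Y_s$ to $Y_{s'}$. The handles are attached away from $L\cup P$. The last two cobordisms are punctured copies of $S^2\times D^2$, so their $\Spinc$ structures are indexed by $\lambda$.

The group $H_2(W(k,k+1))$ is generated by a class $S_k$ of square $-1$. We orient it to have the same intersection number with $L\times[0,1]$ as $S$. The $\Spinc$ structures on $W(k,k+1)$ are then indexed by
\[
\nu=\tfrac12\bigl\langle c_1(\s_{\mathbf w})+c_1(\s_{\mathbf z}),S_k\bigr\rangle\equiv n+1\pmod2,
\]
and the two Chern classes evaluate to $\nu-n$ and $\nu+n$ in some order. Counting holomorphic triangles gives maps
\[
f_k^\nu\colon H_k\to H_{k+1},\qquad g_k^\lambda\colon H_k\to H_\infty^\lambda,\qquad h_k^\lambda\colon H_\infty^\lambda\to H_k .
\]
We omit the superscript for the sum over all $\Spinc$ structures. The analogous maps between the groups $\widetilde H_s$ are denoted by $\tilde f_k^\nu$, $\tilde g_k^\lambda$ and $\tilde h_k^\lambda$.

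These are specializations of Zemke's link cobordism maps \cite{Zfun}, with the product decoration. In particular, they are independent of the diagrams and of the handle decomposition, and they satisfy the $\Spinc$ composition law.

\begin{prop}\label{standard}
The maps above have the following properties.
\begin{enumerate}
\item The maps $f_k^\nu$, $g_k^\lambda$, $h_k^\lambda$ are $\F[V]$-linear and preserve $\deg$.
\item If $g_k^\lambda\neq0$, then $\tilde g_k^\lambda\neq0$.
\item There is an exact triangle
\[
\cdots\longrightarrow H_k\xrightarrow{\ f_k\ }H_{k+1}\xrightarrow{\ g_{k+1}\ }H_\infty\xrightarrow{\ h_k\ }H_k\longrightarrow\cdots .
\]
\item If $\nu=\lambda\pm1$, then
\[
g_{k+1}^\lambda f_k^\nu=g_k^\lambda,\qquad f_k^\nu h_k^\lambda=h_{k+1}^\lambda .
\]
For all other $\nu$, both compositions vanish. The same holds for $\tilde f,\tilde g,\tilde h$.
\item The map $\tilde f_k^\nu$ shifts $\delta$ by $(1-n^2-\nu^2)/4$.
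\end{enumerate}
\end{prop}

\begin{proof}
(1) The handles are attached away from $P$, so the triangle maps preserve both $A^{\mathbf w}$ and $A^{\mathbf z}$; see \cite[\S8]{OSknot} and \cite{Zgr}.

(2) By Lemma \ref{limit}, a non-zero homogeneous element of $H_\infty^\lambda$ remains non-zero when we set $V=1$. Setting $V=1$ amounts to erasing $z_0$, which leaves a diagram for $L_s$ with a free basepoint $w_0$. The resulting map is a sutured cobordism map, so it can be computed in any subordinate triple diagram \cite{Juh}. Choose one in which $w_0$ is enclosed by three small circles inside the region of $w_1$. No domain that we count enters the region surrounding these circles. The map is therefore $\tilde g_k^\lambda\otimes\mathrm{id}_{\F^2}$.

(3) This is the surgery triangle for the slopes $\infty,-1,0$ on a boundary-parallel curve in a page; see \cite[\S8]{OSknot} and \cite[\S4]{OSbr}. The extra basepoints do not affect its proof. The model polygons lie in a genus one summand of the diagram, attached in a region that contains a blocked basepoint.

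(4) The cobordism $W(k,k+1)\cup W(k+1,\infty)$ has handles attached along two parallel unlinked circles, with framings $-1$ and $0$. Sliding the first over the second turns it into a $(-1)$-framed unknot split from everything else. The union is thus the blow-up of $W(k,\infty)$ at a point away from the link cobordism. The exceptional class is $S_k-S$, on which both Chern classes evaluate to $\nu-\lambda$. Reading the same slide upside down shows that $W(\infty,k)\cup W(k,k+1)$ is the blow-up of $W(\infty,k+1)$.

The claim now follows from the composition law and the blow-up formula \cite[\S3]{OStri}. Here the blow-up formula is the usual count in a genus one summand. Exactly two triangles avoid the blocked basepoint, and their Chern classes evaluate to $1$ and $-1$ on the exceptional class.

(5) Each of $\gr_{\mathbf w}$ and $\gr_{\mathbf z}$ shifts by $(c_1^2-2\chi-3\sigma)/4$, computed with the corresponding $\Spinc$ structure \cite{OStri,Zgr}. The two shifts are $(1-(\nu\pm n)^2)/4$, and we take their average.
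\end{proof}

\subsection{Growth of the thickness}

\begin{prop}\label{growth}
If $\tilde g_k^\lambda\neq0$, then $\thk(L_{k+r})\geq r|\lambda|$ for all $r\geq0$.
\end{prop}

\begin{proof}
Choose a linear form $\mu$ on $\widetilde H_\infty^\lambda$ with $\mu\tilde g_k^\lambda\neq0$. For $j\geq k$ put $\mu_j=\mu\tilde g_j^\lambda$. Let $I_j$ be the set of $\delta$-gradings of $\widetilde H_j$ on which $\mu_j$ is non-zero, so that $I_k\neq\emptyset$.

Proposition \ref{standard}(4) gives
\[
\mu_j=\mu_{j+1}\tilde f_j^{\lambda+1}=\mu_{j+1}\tilde f_j^{\lambda-1}.
\]
Hence $I_{j+1}$ contains $I_j+d_+$ and $I_j+d_-$, where $d_\pm$ is the degree of $\tilde f_j^{\lambda\pm1}$. By Proposition \ref{standard}(5), $d_--d_+=\lambda$. So the diameter of $I_j$ grows by at least $|\lambda|$ at each step, and this diameter is at most $\thk(L_j)$.
\end{proof}

\section{The lowest two degrees}\label{extremal}

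We now study multiplication by $V$ on the degree zero part of $H_k$. It is non-zero for very negative $k$, and it vanishes as soon as $b\Delta^{2k}$ moves a ray to the right. The change from one behavior to the other will produce a non-zero map $g^\lambda$.

\subsection{A Heegaard diagram}

Let $\Sigma=\C\cup\{\infty\}$, oriented as the boundary of the lower half-space. Write $\Sigma=D\cup\overline D$, where a bar denotes reflection in the unit circle. Let $u_i$ and $d_i$ be the vertical rays ending at $p_i$ that start on the upper and lower halves of $\partial D$. For $\varphi\in B_n$, define
\begin{itemize}
\item $\alpha_i$ to be the boundary of a thin disk around $d_i\cup\overline{d_i}$;
\item $\beta_i$ to be the boundary of a thin disk around $\varphi(u_i)\cup\overline{u_i}$;
\item $w_i=p_i$ and $z_i=\overline{p_i}$ for $1\leq i\leq n$, and $w_0=-1$, $z_0=1$.
\end{itemize}
This is a diagram for a closed braid together with its axis $\partial D$. The $\beta$-arcs pass over the $\alpha$-arcs, so a right-handed boundary twist in $\varphi$ produces negative crossings. The braid is therefore $\varphi^{-1}$, and we compute $H_k$ by taking $\varphi=(b\Delta^{2k})^{-1}$.

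In $\overline D$, the only intersections are two points of $\alpha_i\cap\beta_i$ next to $z_i$, for each $i$. The complement of the thin disks in $\overline D$ has components $R_0,\dots,R_n$. Here $R_i$ lies between the $i$th and $(i+1)$st pairs of disks, with $w_0\in R_0$ and $z_0\in R_n$. Let $x_i$ be the point of $\alpha_i\cap\beta_i$ on the boundary of $R_i$, and let $x_i'$ be the one on the boundary of $R_{i-1}$.

Consider a domain from $\mathbf a$ to $\mathbf b$; our convention is that its $\alpha$-boundary runs from $\mathbf a$ to $\mathbf b$. Let $r_i$ be its multiplicity on $R_i$. Let $s_i$ be its multiplicity on the strip of $\overline D$ inside $\alpha_i$ and outside $\beta_i$. Let $t_i$ be its multiplicity on the strip inside $\beta_i$ and outside $\alpha_i$. For an intersection point $x$, put $\epsilon(x)=[x\in\mathbf b]-[x\in\mathbf a]$. The corner conditions at $x_i$ and $x_i'$ are
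\begin{equation}\label{corners}
\begin{aligned}
r_i+n_{z_i}-s_i-t_i&=\epsilon(x_i),\\
r_{i-1}+n_{z_i}-s_i-t_i&=-\epsilon(x_i').
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{jump}
r_i-r_{i-1}=\epsilon(x_i)+\epsilon(x_i').
\end{equation}

A periodic domain avoiding $w_0,\dots,w_n$ is a combination of the thin disks, in which the two disks containing any $w_i$ have opposite coefficients. These coefficients appear among the $s_i$ and $t_i$. A non-zero periodic domain of this kind thus has both signs, and the diagram is admissible.

\begin{lem}\label{degree}
The degree of a generator is the number of its coordinates that lie in $D$.
\end{lem}

\begin{proof}
Call this number $\ell$. Summing \eqref{jump} gives $n_{z_0}-n_{w_0}=\ell(\mathbf a)-\ell(\mathbf b)$, so $A^{\mathbf w}-\ell$ and $A^{\mathbf z}-\ell$ are constant.

After erasing $z_1,\dots,z_n$, we can retract all the curves into $D$. This does not affect a generator whose coordinates are next to $w_1,\dots,w_n$, and it puts $w_0$ and $z_0$ in the same region. That generator therefore has $A^{\mathbf w}=0$, so $A^{\mathbf w}=\ell-n$. Erasing $w_1,\dots,w_n$ and retracting into $\overline D$ gives $A^{\mathbf z}=\ell$ in the same way.
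\end{proof}

The generators of degree zero are thus the $2^n$ elements of $\prod_i\{x_i,x_i'\}$. A generator of degree one is obtained from one of these by replacing a single coordinate with a point of $\alpha_i\cap\beta_i\cap D$.

\subsection{Braids that move a ray to the right}

\begin{prop}\label{kill}
If $b\Delta^{2k}$ moves some ray to the right, then $V$ annihilates the degree zero part of $H_k$.
\end{prop}

\begin{proof}
After conjugating, we may assume that $\varphi$ moves $u_n$ to the left. Put $\varphi(u_n)$ in minimal position with $u_n$ and $d_n$, so that there are no bigons, including ones with a corner at a marked point. Then $\alpha_n$ and $\beta_n$ bound no immersed bigon in $D\smallsetminus\{p_1,\dots,p_n\}$.

Let $\mathbf a=(\mathbf v,y)$, where $\mathbf v\in\prod_{i<n}\{x_i,x_i'\}$ and $y\in\alpha_n\cap\beta_n\cap D$. Consider a non-negative domain from $\mathbf a$ to some $\mathbf b$ that avoids all basepoints except $z_0$. We first show that it involves only $\alpha_n$ and $\beta_n$.

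We have $r_0=0$, and the right side of \eqref{jump} is at most zero for $i<n$. Hence $r_0=\dots=r_{n-1}=0$, and for $i<n$ the coordinate of $\mathbf b$ on $\alpha_i$ lies in $\{x_i,x_i'\}$. Fix $i<n$. The domain has no corner in the interior of the arc of $\alpha_i$ that runs from $x_i$ to $x_i'$ through $D$. Along that whole arc, the multiplicity just inside $\alpha_i$ therefore exceeds the multiplicity just outside by $s_i$. The region of $w_i$ has an edge on this arc and has multiplicity zero. The region across that edge has multiplicity $-s_i$, so $s_i=0$. The same argument on $\beta_i$ gives $t_i=0$.

It follows that the domain vanishes near $\mathbf v$, that its boundary lies in $\alpha_n\cup\beta_n$, and that $\mathbf b=(\mathbf v,y^*)$ for some $y^*$. So $\partial\mathbf a$ counts immersed bigons between $\alpha_n$ and $\beta_n$. If $y^*\in D$, then \eqref{corners} gives $r_n=s_n=t_n=0$, and the bigon lies in $D$. There are no such bigons, so $y^*\in\{x_n,x_n'\}$.

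Let $T\subset D$ be the disk bounded by $u_n$, $d_n$ and the arc of $\partial D$ through $z_0$. It has no marked point in its interior. Since $\varphi(u_n)$ starts to the left of $u_n$, it enters $T$. By minimality it cannot first return to $u_n$ or end at $p_n$, so it leaves $T$ through the interior of $d_n$.

At this first crossing, the two sides of $\beta_n$ meet the side of $\alpha_n$ facing $z_0$ in two points. Call them $y_1$ and $y_2$, with $y_1$ nearer to $\partial D$ along $\alpha_n$. There is an embedded bigon from $y_1$ to $x_n$, made of $R_n$ and part of $T$. Adding the adjacent strip inside $\beta_n$ gives an embedded bigon from $y_2$ to $x_n'$. Each contains $z_0$ and no other basepoint.

These are the only contributions from $y_1$ and $y_2$. The points $x_n$ and $x_n'$ have opposite intersection signs, which excludes bigons from $y_1$ to $x_n'$ and from $y_2$ to $x_n$. Any other domain with the same corners as one of our two bigons differs from it by a multiple of the difference of the thin disks bounded by $\alpha_n$ and $\beta_n$. This changes $(s_n,t_n)$ by a multiple of $(1,-1)$. The first bigon has $(s_n,t_n)=(0,0)$, so there is no other non-negative choice. The second has $(s_n,t_n)=(0,1)$. The alternative with $(s_n,t_n)=(1,0)$ has multiplicity $-1$ inside $\beta_n$ just beyond the first crossing, so it does not contribute.

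We conclude that
\[
\partial(\mathbf v,y_1)=V\cdot(\mathbf v,x_n),\qquad\partial(\mathbf v,y_2)=V\cdot(\mathbf v,x_n').
\]
Thus $V$ times any generator of degree zero is a boundary.
\end{proof}

\subsection{Braids with many negative twists}

\begin{prop}\label{survive}
For all sufficiently negative $k$, multiplication by $V$ is non-zero on the degree zero part of $H_k$.
\end{prop}

\begin{proof}
Let $N=-k$, so that $\varphi=\Delta^{2N}b^{-1}$. Perform the $N$ boundary twists in a collar of $\partial D$, and perform $b^{-1}$ away from the collar. Each $\varphi(u_i)$ starts by spiraling $N$ times counterclockwise, passing $w_0$ before it first meets $d_i$.

Define a grading $a$ on generators by
\[
a(\mathbf a)-a(\mathbf b)=\sum_{i=1}^n(n_{z_i}-n_{w_i})
\]
for any domain from $\mathbf a$ to $\mathbf b$. This is well defined because the right side vanishes on $\Sigma$ and on each thin disk. The differential preserves $a$. The small bigon containing $z_i$ goes from $x_i'$ to $x_i$. We may therefore normalize $a$ so that, in degree zero, it counts primed coordinates. Then
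\[
\mathbf x=(x_1',\dots,x_n')
\]
is the only generator of degree zero with $a=n$, and so it is a cycle.

We next find the generators of degree one with $a=n$. The $j$th crossing of $\varphi(u_i)$ with $d_i$ in the collar gives four points of $\alpha_i\cap\beta_i$. Let $y_{ij}$ be the one on the side of $\alpha_i$ facing $w_0$ and on the side of $\beta_i$ facing $\partial D$.

There is an embedded bigon from $x_i'$ to $y_{i1}$ whose basepoints are $w_0,z_1,\dots,z_{i-1}$. Extending its sides to $y_{ij}$ adds $j-1$ clockwise loops around all of $w_1,\dots,w_n$. If $\mathbf v\in\prod_{l\neq i}\{x_l,x_l'\}$ has $|\mathbf v|$ primed coordinates, it follows that
\[
a(\mathbf v,y_{ij})=|\mathbf v|+1-(i-1)-n(j-1).
\]
The other three points at that crossing are reached from $y_{ij}$ by crossing the halves of the thin disks that contain $z_i$. Their gradings are smaller by $1$, $1$ and $2$.

The points of $\alpha_i\cap\beta_i\cap D$ outside the collar form a finite set independent of $N$. By the same computation, their gradings drop by $n$ whenever $N$ increases by one. For large $N$, the only generator of degree one with $a=n$ is therefore
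\[
\mathbf y=(y_{11},x_2',\dots,x_n').
\]
It remains to show that $V\mathbf x$ does not occur in $\partial\mathbf y$.

Extend the differential to an operator $\partial'$ over $\F[U,V]$ by also counting disks that cross $w_0$, with weight $U^{n_{w_0}}$. This operator still preserves $a$. It satisfies $(\partial')^2=0$, since the $\alpha$- and $\beta$-boundary degenerations through $w_0$ and $z_0$ cancel \cite{OSlink}.

By \eqref{corners}, a non-negative domain contributing $U\mathbf y$ to $\partial'\mathbf x$ has $s_i=t_i=0$ for all $i$. This determines it, so it is the bigon from $x_1'$ to $y_{11}$. Hence $U\mathbf y$ occurs in $\partial'\mathbf x$ with coefficient one.

Now consider the coefficient of $UV\mathbf x$ in $(\partial')^2\mathbf x$. Any intermediate generator has $a=n$ and degree zero or one, so it is $\mathbf x$ or $\mathbf y$. Parity excludes $\mathbf x$. This coefficient therefore equals the coefficient of $V\mathbf x$ in $\partial\mathbf y$, which must then be zero. So $V\mathbf x$ is not a boundary.
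\end{proof}

\subsection{Proof of Theorem \ref{main}}

Changing notation, suppose that $b$ moves some ray to the right. We must show that $\thk(L_k)\geq(n-2)(k-1)$ for all $k\geq1$.

Each $b\Delta^{2j}$ with $j\geq0$ also moves a ray to the right. By Propositions \ref{kill} and \ref{survive}, there is a largest integer $j$ for which $V$ is non-zero on the degree zero part of $H_j$, and $j\leq-1$. Choose $x\in H_j$ of degree zero with $Vx\neq0$. By the maximality of $j$,
\begin{equation}\label{dies}
f_j^\nu(Vx)=Vf_j^\nu(x)=0\qquad\text{for all }\nu .
\end{equation}
The exact triangle gives an element $e\in H_\infty$ of degree one with $h_j(e)=Vx$.

Write $e=\sum_\kappa e_\kappa$ with $e_\kappa\in H_\infty^\kappa$, and let $\lambda$ be the largest index with $e_\lambda\neq0$. Since $e_\lambda$ has degree one, Lemma \ref{limit} gives $(n+\lambda)/2\leq1$. Hence
\[
|\lambda|\geq n-2 .
\]
By \eqref{dies} and Proposition \ref{standard}(4),
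\[
0=f_j^{\lambda+1}h_j(e)=h_{j+1}(e_\lambda)+h_{j+1}(e_{\lambda+2})=h_{j+1}(e_\lambda).
\]
The next exact triangle now shows that $e_\lambda$ is in the image of $g_{j+2}$. Thus $g_{j+2}^\lambda\neq0$, and so $\tilde g_{j+2}^\lambda\neq0$ by Proposition \ref{standard}(2).

Since $j+2\leq1\leq k$, Proposition \ref{growth} gives
\[
\thk(L_k)\geq(k-j-2)\,|\lambda|\geq(k-1)(n-2).
\]
This proves the theorem. \qed

\section{Sharpness}\label{examples}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $J=\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1$, and put
\[
b_{n,k}=(\sigma_1^2\sigma_2^2\cdots\sigma_{n-1}^2)(\sigma_{n-1}\cdots\sigma_1)\,J^{k-1}.
\]
This word is obtained from $J^k$ by doubling each of its first $n-1$ letters. Its permutation is an $n$-cycle, so its closure $K$ is a knot.

Doubling a letter multiplies a braid by a conjugate of a generator. Hence $b_{n,k}=QJ^k$, where $Q$ is a product of $n-1$ positive half twists, one of which is $\sigma_1$. We also have $\Delta^2=J\tau$, where $\tau$ is the full twist on the last $n-1$ strands. Thus
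\[
b_{n,k}\Delta^{-2k}=Q\tau^{-k}.
\]
The braid $\tau$ fixes the ray $u_1$. No factor of $Q$ moves any ray to the left, and $\sigma_1$ does not fix $u_1$. So $Q\tau^{-k}$ moves $u_1$ strictly to the right, and $b_{n,k}$ is $k$-twisted.

The standard diagram of the closure of $J^k$ has $c=2(n-1)k$ and $s_A=n$. Its all-$B$ resolution replaces each $\sigma_i$ by the Temperley--Lieb diagram $e_i$. This turns $J$ into $e_1$ together with one circle, and $J^k$ into $e_1$ together with $2k-1$ circles. The closure of $e_1$ has $n-1$ circles, so $s_B=2k+n-2$. The diagram therefore has Turaev genus
\[
\tfrac12\bigl(2+2(n-1)k-n-(2k+n-2)\bigr)=(n-2)(k-1).
\]
Doubling a letter increases $c$ and $s_B$ by one and fixes $s_A$, so the diagram of $K$ has the same Turaev genus. Theorem \ref{main} and \eqref{chain} now give
\[
(n-2)(k-1)\leq\thk(K)\leq g_T(K)\leq(n-2)(k-1). \qedhere
\]
\end{proof}

Since $\omega(b_{n,k})\geq k$, the coefficient $n-2$ in Corollary \ref{fdtc} cannot be increased, whatever additive constant is allowed. Our last example concerns that constant.

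\begin{ex}
The $(2,3)$-cable of the right-handed trefoil is the closure of the $4$-braid
\[
b=(\sigma_2\sigma_1\sigma_3\sigma_2)^3\sigma_1^{-3}.
\]
We have $b^2=\Delta^6\sigma_1^{-9}\sigma_3^{-9}$, so $\omega(b)=3/2$. This cable is an L-space knot \cite{Hed} with Alexander polynomial $t^3-t^2+1-t^{-2}+t^{-3}$. By \cite{OSlens} it has the same knot Floer homology as $T(3,4)$, so its thickness is $1$. On the other hand, $(n-2)(\lceil\omega(b)\rceil-1)=2$. Thus $\lceil|\omega|\rceil-2$ cannot be replaced by $\lceil|\omega|\rceil-1$ in Corollary \ref{fdtc}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AK} T. Abe and K. Kishimoto, \emph{The dealternating number and the alternation number of a closed 3-braid}, J. Knot Theory Ramifications 19 (2010).

\bibitem{AGL} A. Alishahi, E. Gorsky and B. Liu, \emph{Colored knot Floer homology: structures and examples}, preprint (2025).

\bibitem{BFLZ} S. Baader, P. Feller, L. Lewark and R. Zentner, \emph{Khovanov width and dealternation number of positive braid links}, Math. Res. Lett. 26 (2019).

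\bibitem{BNS} J. Baldwin, Y. Ni and S. Sivek, \emph{Floer homology and right-veering monodromy}, J. Reine Angew. Math. (2025).

\bibitem{BV} J. Baldwin and D. S. Vela-Vick, \emph{A note on the knot Floer homology of fibered knots}, Algebr. Geom. Topol. 18 (2018).

\bibitem{BVV} J. Baldwin, D. S. Vela-Vick and V. V\'ertesi, \emph{On the equivalence of Legendrian and transverse invariants in knot Floer homology}, Geom. Topol. 17 (2013).

\bibitem{FH} P. Feller and D. Hubbard, \emph{Braids with as many full twists as strands realize the braid index}, J. Topol. 12 (2019).

\bibitem{Hed} M. Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009).

\bibitem{HM} M. Hedden and T. Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. 324 (2018).

\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{On the contact class in Heegaard Floer homology}, J. Differential Geom. 83 (2009).

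\bibitem{IK} T. Ito and K. Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata 187 (2017).

\bibitem{JLPZ} K. Jin, A. Lowrance, E. Polston and Y. Zheng, \emph{On the Turaev genus of torus knots}, arXiv:1703.02506.

\bibitem{Juh} A. Juh\'asz, \emph{Cobordisms of sutured manifolds and the functoriality of link Floer homology}, Adv. Math. 299 (2016).

\bibitem{Low08} A. Lowrance, \emph{On knot Floer width and Turaev genus}, Algebr. Geom. Topol. 8 (2008).

\bibitem{Low11} A. Lowrance, \emph{The Khovanov width of twisted links and closed 3-braids}, Comment. Math. Helv. 86 (2011).

\bibitem{Mal} A. Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. 16 (2005).

\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of the G\"okova Geometry--Topology Conference 2007.

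\bibitem{OSalt} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. 7 (2003).

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{OSbr} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem{OStri} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).

\bibitem{OSlink} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).

\bibitem{Pla} O. Plamenevskaya, \emph{Braid monodromy, orderings and transverse invariants}, Algebr. Geom. Topol. 18 (2018).

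\bibitem{Zfun} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. 12 (2019).

\bibitem{Zgr} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).

\end{thebibliography}

\end{document}
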